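\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\n}{\mathfrak n}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\vp}{\varpi}
\newcommand{\wt}{\widetilde}
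\newcommand{\lest}{\le_{\mathrm{st}}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}

\begin{document}

\title[Pattern groups and last passage percolation]
{Random elements of pattern groups over finite fields and last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The groups in question consist of the unitriangular matrices over $\F_q$ whose entries are supported on the relations of a finite poset $P$. We study the Jordan form of a uniformly random element when $q$ is fixed and $P$ is large. For a chain, the answer is Borodin's law of large numbers and central limit theorem. For a generic element over $\mathbb C$, it is the theorem of Gansner and Saks.

We treat an arbitrary poset. Up to an error with a universal geometric tail, the size of the largest Jordan block is the size of the longest chain that survives when each element of $P$ is deleted independently with probability $1/q$. The sum of the $k$ largest blocks lies between two Greene--Kleitman invariants of percolated posets, and it obeys a law of large numbers that is uniform over all posets and all fields.

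For every ad-nilpotent ideal, we identify all block sizes, up to bounded errors, with the colour classes of a random first-fit colouring. This gives a central limit theorem with explicit means for band patterns. Other applications are Tracy--Widom fluctuations for the pattern of a random permutation, and a threshold for the square grid: its largest blocks have asymptotically their generic size if and only if $q\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect1}

\subsection{Setting of the problem}
Let $P$ be a finite poset with order relation $\prec$. We label its elements by $1,\dots,n$ so that $i\prec j$ implies $i<j$. For a commutative ring $A$, let $\n_P(A)$ be the set of $n\times n$ matrices $X$ over $A$ such that $X_{ij}=0$ unless $i\prec j$. The space $\n_P(\F_q)$ is the radical of the incidence algebra of $P$, and $1+\n_P(\F_q)$ is the \emph{pattern group} of $P$. Examples are the full unitriangular group, the unipotent radicals of parabolic subgroups, and the group of unipotent matrices preserving two given complete flags.

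Pick $X\in\n_P(\F_q)$ uniformly at random. Let $\la=(\la_1\ge\la_2\ge\cdots)$ be the sizes of its Jordan blocks, padded with zeros, and set
$$
S_k:=\la_1+\dots+\la_k.
$$

Two classical theorems describe $\la$ in extreme situations. If $P$ is a chain, Borodin \cite{B} proved that $\la_k/n\to(1-q^{-1})q^{1-k}$ as $n\to\infty$, with Gaussian fluctuations. If $P$ is arbitrary but $X$ is a generic complex matrix, Gansner \cite{Ga} and Saks \cite{Sa} proved that $S_k$ equals the \emph{Greene--Kleitman invariant} $d_k(P)$, the largest size of a union of $k$ chains of $P$; see also \cite[Theorem 6.1]{BF}. Borodin's theorem shows that the generic answer is wrong over a fixed finite field, even to first order. This leads to the following question.

\begin{problem}\label{problem1}
Describe $\la$ for a large poset $P$ and a fixed field $\F_q$. In particular, decide whether a law of large numbers holds for every poset, and find what replaces the Gansner--Saks theorem.
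\end{problem}

\subsection{Motivation}
Conjugacy in pattern groups is complicated. For instance, the number of classes need not be a polynomial in $q$ (Halasi--P\'alfy \cite{HP}). The Jordan type is a coarser invariant, which still determines the order of the element $1+X$ and the ranks of all powers of $X$. Work on it has followed two lines.

(1) \emph{Limit theorems for full triangular matrices.} Borodin's proof rests on the rule by which the Jordan type changes when a column is appended, a rule also found in Kirillov \cite{Ki}. His law of large numbers was extended to other coherent measures on partitions by Bufetov--Petrov \cite{BP} and Gorin \cite{Go}. Van Peski \cite{VP} and M\'esz\'aros \cite{Me} studied rank statistics. In these works the matrix ensembles have no prescribed zeros above the diagonal.

(2) \emph{Exact enumeration for special posets.} Bardestani, Mallahi-Karai, Ram and Salmasian \cite{BMRS} counted the matrices of each Jordan type in an ad-nilpotent ideal, in terms of Hall--Littlewood and chromatic quasisymmetric functions; see also Gagnon \cite{Gag}. Karp and Thomas \cite{KT} related the patterns given by two flags to $q$-Whittaker functions. Very recently, Mallahi-Karai, Ram and Salmasian \cite{MRS} announced polynomial formulas for a class of posets containing all interval orders.

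For a general poset no counting formula is known, and we are not aware of any earlier limit theorem in this generality. We will see that one can answer Problem \ref{problem1} without counting matrices.

\subsection{The results}
For $0\le p\le1$, let $P[p]$ denote the random induced subposet in which each element is kept independently with probability $p$. For real random variables, we write $\xi\lest\eta$ if $\Prob(\xi\ge r)\le\Prob(\eta\ge r)$ for all $r$.

\subsubsection{}
Sections \ref{sect2}--\ref{sect4} deal with an arbitrary poset, and their outcome is Theorem \ref{thm.main}. For every $k$ we construct a random integer $N_k\le S_k$ such that $\Prob(S_k-N_k\ge r)\le 2q^{-r}$ and
\begin{equation}\label{eq1.A}
d_k\bigl(P[1-q^{-1}]\bigr)\ \lest\ N_k\ \lest\ d_k\bigl(P[1-q^{-k}]\bigr).
\end{equation}
For $k=1$ the two sides coincide. Thus the largest Jordan block is, up to a bounded error, a last passage time with Bernoulli weights. For $k\ge2$, neither density in \eqref{eq1.A} can be improved. We also prove that
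\begin{equation}\label{eq1.B}
\E\left(\frac{S_k}{\E S_k}-1\right)^2\le\frac{12k}{d_k(P)}.
\end{equation}
For fixed $k$, this gives a law of large numbers along every sequence of posets whose height tends to infinity.

The method has two ingredients. First, the entries of $X$ can be replaced by Haar distributed power series without changing the law of $\la$. Second, we append columns one at a time, as Kirillov and Borodin do, but we do not follow the Jordan type, whose evolution is not Markovian for a general poset. We follow instead a family of lattices of rank $k$, one for each element of $P$. These evolve by an explicit rule, which for $k=1$ is the recursion of last passage percolation. Two of the proofs are postponed to Section \ref{sect7}.

\subsubsection{}
Sections \ref{sect5} and \ref{sect6} treat particular families. For an ad-nilpotent ideal, the joint law of all the $N_k$ is given by a random first-fit colouring (Theorem \ref{thm.colour}). For band patterns we deduce a central limit theorem with explicit means (Theorem \ref{thm.band}). For the grid $\{1,\dots,m\}^D$ with $D\ge2$, the ratios $\la_k/m$ converge to a constant independent of $k$. When $D=2$, this constant takes its generic value exactly for $q\ge4$ (Theorem \ref{thm.grid}). For the poset of a random permutation, $\la_1$ has Tracy--Widom fluctuations (Theorem \ref{thm.perm}).

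\begin{remark}
(a) All these results also hold for the cokernel of $p-X$, where $X$ is a Haar random element of $\n_P(\Z_p)$ and $q=p$. Cokernels of $p$-adic matrices with prescribed zeros are studied in \cite{KLY,JKLY}, in the different regime of convergence to the Cohen--Lenstra law.

(b) For $k\ge2$ and a general poset, we do not obtain a closed formula for $\E S_k$. It is determined, up to an additive error of at most $2$, by the lattice process of Section \ref{sect3}, and it is bounded by \eqref{eq1.A}.

(c) The Gansner--Saks theorem holds for all acyclic digraphs, but our results need transitivity. If only the entries $X_{i,i+1}$ may be nonzero, then the generic value of $\la_1$ is $n$, while over $\F_q$ it is typically of order $\log n$.
\end{remark}

\section{Pattern matrices over a local ring: preliminaries}\label{sect2}

Throughout the paper, $t:=q^{-1}$.

\subsection{Posets}
A \emph{down-set} of $P$ is a subset which contains, with each of its elements, all smaller ones. We set $P_{\prec j}:=\{i: i\prec j\}$. The size $|\Ga|$ of a chain $\Ga$ is its number of elements.

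Greene's theorem \cite{Gr} (see also \cite{BF}) states that there is a partition $\mu$ of $n$ such that $d_k(P)=\mu_1+\dots+\mu_k$ for all $k$, and the largest union of $m$ antichains has $\sum_i\min(\mu_i,m)$ elements for all $m$. We need the following standard consequence.

\begin{lemma}\label{lemma.Greene}
For every $k\ge1$ there is a partition $\mathcal A$ of $P$ into antichains such that $\sum_{A\in\mathcal A}\min(k,|A|)\le d_k(P)$.
\end{lemma}

\begin{proof}
Take $m=\mu_k$ disjoint antichains with the largest possible union, and split the rest of $P$ into singletons. The sum is at most $km+\sum_i\max(\mu_i-m,0)=\mu_1+\dots+\mu_k$.
\end{proof}

\subsection{Haar elements}
Let $\oo$ be a complete discrete valuation ring with residue field $\F_q$, uniformizer $\vp$ and fraction field $K$. For $x\in K$, let $\pol x$ be its \emph{pole order}, that is, minus its valuation. Thus $\pol\vp^{-1}=1$ and $\pol 0=-\infty$.

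A \emph{Haar element} of a finitely generated $\oo$-module is a random element distributed by the Haar probability measure. Surjective linear maps send Haar elements to Haar elements. If $x$ is a Haar element of $\oo$ and $a,b\in K$ with $a\ne0$, then
\begin{equation}\label{eq2.A}
\Prob\bigl(\pol(ax+b)\le\pol a-r\bigr)\le t^r,\qquad r=0,1,2,\dots,
\end{equation}
because the event is either empty or a coset of $\vp^r\oo$.

A finite module isomorphic to $\bigoplus_i\oo/\vp^{\la_i}\oo$ is said to have \emph{type} $\la$. The type of a submodule or a quotient is contained in $\la$ \cite[Ch. II, (3.1)]{Mac}. Hence a submodule or a quotient generated by $k$ elements has length at most $\la_1+\dots+\la_k$.

\subsection{From $\F_q$ to power series}
For $X\in\n_P(\oo)$, the matrix $\vp-X$ has determinant $\vp^n$. Let $\la(X)$ be the type of its cokernel. By the Smith normal form, it does not matter whether the matrix acts on rows or on columns. Set $S_k(X):=\la_1(X)+\dots+\la_k(X)$.

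If $\oo=\F_q[[z]]$, $\vp=z$, and $X$ has constant entries, then $\la(X)$ is the Jordan type of $X$.

\begin{lemma}\label{lemma.Haar}
Let $\oo=\F_q[[z]]$. There is a map $\wt X\mapsto X$ from $\n_P(\oo)$ to $\n_P(\F_q)$ which takes the Haar measure to the uniform measure and satisfies $\la(X)=\la(\wt X)$.
\end{lemma}

\begin{proof}
We construct $X$ column by column, and maintain the following property. For every down-set $D$ among the columns already treated, the columns of $z-X$ and of $z-\wt X$ indexed by $D$ span the same submodule $E_D\subseteq\oo^D$.

Suppose that the columns $1,\dots,j-1$ have been treated. Let $D=P_{\prec j}$ and let $X_D$ be the principal submatrix of $X$ indexed by $D$. Since $D$ is a down-set, $E_D=(z-X_D)\oo^D$. The matrix $X_D$ is nilpotent, so the formula
$$
\sum_{r\ge0}z^rv_r\mapsto\sum_{r\ge0}X_D^rv_r,\qquad v_r\in\F_q^D,
$$
defines a continuous projection $\oo^D\to\F_q^D$. Its kernel contains $E_D$, and equals $E_D$ because both have codimension $|D|$.

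Define the $j$th column of $X$ as the projection of the $j$th column of $\wt X$. The two columns differ by an element of $E_D$. Every down-set containing $j$ contains $D$, so the property is maintained. The projection depends only on the previous columns. Therefore, given those columns, a Haar column of $\wt X$ yields a uniform column of $X$. Finally, the property for $D=P$ says that the two cokernels coincide.
\end{proof}

From now on, \emph{$\oo$ is arbitrary, $X$ is a Haar element of $\n_P(\oo)$, $\la=\la(X)$ and $S_k=S_k(X)$}. By Lemma \ref{lemma.Haar}, everything we prove about $\la$ applies to Problem \ref{problem1}.

\subsection{Minors and chains}
For a chain $\Ga=\{i_1\prec\dots\prec i_r\}$ and $Y\in\n_P(\oo)$, set
$$
Y(\Ga):=\vp^{-r}\,Y_{i_1i_2}\cdots Y_{i_{r-1}i_r}.
$$
The next lemma is the easy half of the Gansner--Saks theorem.

\begin{lemma}\label{lemma.minors}
Let $Y\in\n_P(\oo)$ and $1\le k\le n$.

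{\rm(i)} $S_k(Y)$ is the largest pole order of a $k\times k$ minor of $(\vp-Y)^{-1}$.

{\rm(ii)} Each such minor is a signed sum of products $Y(\Ga_1)\cdots Y(\Ga_k)$, in which $\Ga_1,\dots,\Ga_k$ are pairwise disjoint chains.

{\rm(iii)} $S_k(Y)\le d_k(P)$.
\end{lemma}

\begin{proof}
Claim (i) follows from the Smith normal form. The $(i,j)$ entry of $(\vp-Y)^{-1}$ is the sum of $Y(\Ga)$ over the chains with least element $i$ and greatest element $j$. So (ii) is the Lindstr\"om--Gessel--Viennot lemma \cite{Li,GV}. Claim (iii) follows from (i) and (ii), since $\pol Y(\Ga)\le|\Ga|$.
\end{proof}

For $k>n$ we simply have $S_k(Y)=n=d_k(P)$.

\section{Random lattices on a poset: generalities}\label{sect3}

\subsection{The lengths $N_k$}
Let $M:=\oo^n/\oo^n(\vp-X)$, where the elements of $\oo^n$ are rows. Let $C$ be a matrix with $n$ columns and infinitely many rows, whose entries are independent Haar elements of $\oo$, independent of $X$.

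\begin{definition}
Let $N_k$ be the length of the submodule of $M$ generated by the first $k$ rows of $C$.
\end{definition}

Over $\F_q$, this is the dimension of the Krylov subspace generated by $k$ random vectors. The next statement is of a standard kind: a few random vectors detect the largest blocks.

\begin{proposition}\label{prop.error}
We have $N_k\le S_k$ and $\Prob(S_k-N_k\ge r)\le2t^r$ for all $r\ge0$. In particular, $\E(S_k-N_k)\le2$.
\end{proposition}

\begin{proof}
The first inequality holds because the submodule has $k$ generators.

Given $X$, these generators are independent uniform elements of $M$. Project them onto a direct summand $M'\cong\bigoplus_{i\le k}\oo/\vp^{\la_i}\oo$, and view $M'$ as a quotient of $\oo^k$. The projections are distributed as the images of the rows of a Haar $k\times k$ matrix $A$. They generate a submodule of length at most $N_k$, whose colength in $M'$ is at most the valuation of $\det A$. So it suffices to bound the tail of this valuation.

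Let $h_r$ denote the complete symmetric polynomial. The module $\oo^k$ has $h_r(1,q,\dots,q^{k-1})$ submodules of colength $r$, as one sees from the Hermite normal form. Each of them is the row span of $A$ with probability $t^{rk}\prod_{i=1}^k(1-t^i)$. Hence the valuation equals $r$ with probability
$$
t^r\,h_r(1,t,\dots,t^{k-1})\prod_{i=1}^k(1-t^i)\le t^r.
$$
Here we used $h_r(1,t,\dots,t^{k-1})\le\prod_{i=1}^{k-1}(1-t^i)^{-1}$. Summing the geometric series, with $t\le1/2$, gives the claims.
\end{proof}

\subsection{The growth rule}
Fix $k$. Let $C^{(k)}$ consist of the first $k$ rows of $C$, and let $R_1,\dots,R_n\in K^k$ be the columns of the matrix
$$
R:=C^{(k)}(\vp-X)^{-1}.
$$
If $C_j^{(k)}$ denotes the $j$th column of $C^{(k)}$, then
\begin{equation}\label{eq3.A}
\vp R_j=C^{(k)}_j+\sum_{i\prec j}X_{ij}R_i.
\end{equation}
To a subset $D\subseteq P$ we attach the lattice
$$
L(D):=\oo^k+\sum_{i\in D}\oo R_i\subset K^k,
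$$
and we abbreviate $L_{\prec j}:=L(P_{\prec j})$. For a lattice $L\supseteq\oo^k$, let $|L|$ be the length of $L/\oo^k$. Choosing a basis of $L$, we see that
\begin{equation}\label{eq3.B}
|L|=\max\{\pol\det(v_1,\dots,v_k): v_1,\dots,v_k\in L\}.
\end{equation}
Let $\cF_j$ be the $\sigma$-algebra generated by the first $j$ columns of $X$ and $C$. By \eqref{eq3.A}, the vectors $R_1,\dots,R_j$ are $\cF_j$-measurable.

\begin{proposition}\label{prop.growth}
{\rm(i)} Given $\cF_{j-1}$, the vector $R_j$ is a Haar element of $\vp^{-1}L_{\prec j}$.

{\rm(ii)} $N_k=|L(P)|$.
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq3.A} is a combination of the generators of $L_{\prec j}$ with independent Haar coefficients, which are independent of $\cF_{j-1}$. This proves (i).

Right multiplication by $(\vp-X)^{-1}$ embeds $M$ into $(K/\oo)^n$ and takes the rows of $C^{(k)}$ to the rows of $R$. By the Smith normal form of $R$, its row span in $(K/\oo)^n$ and its column span in $(K/\oo)^k$ have the same length. This proves (ii).
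\end{proof}

In words, each element of $P$ takes the sum of the lattices of its predecessors and adjoins one random vector. We call $j$ \emph{active} if this changes the lattice, that is, if $R_j\notin L_{\prec j}$. Let $Q$ be the subposet of active elements.

\begin{corollary}\label{cor.active}
$Q$ has the law of $P[1-t^k]$.
\end{corollary}

\begin{proof}
The index of $L_{\prec j}$ in $\vp^{-1}L_{\prec j}$ is $q^k$. So, given $\cF_{j-1}$, the element $j$ is active with probability $1-t^k$.
\end{proof}

\section{Description of the Jordan type for an arbitrary poset}\label{sect4}

\subsection{The largest block}

\begin{proposition}\label{prop.one}
For $k=1$ we have $N_1=d_1(Q)$. Hence $N_1$ has the law of $d_1(P[1-t])$.
\end{proposition}

\begin{proof}
Lattices in $K$ are totally ordered by inclusion, so $|L+L'|=\max(|L|,|L'|)$. Let $H_j:=|L(\{i: i\preceq j\})|$. Since $R_j\in\vp^{-1}L_{\prec j}$, we get
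$$
H_j=\mathbf 1_{j\in Q}+\max_{i\prec j}H_i,
$$
where the maximum of the empty set is $0$. By induction, $H_j$ is the size of the longest chain in $\{i\in Q: i\preceq j\}$. Finally, $N_1=\max_jH_j$.
\end{proof}

\subsection{The other blocks}

\begin{proposition}\label{prop.upper}
For every $k$ we have $N_k\le d_k(Q)$. Hence $N_k\lest d_k(P[1-t^k])$.
\end{proposition}

\begin{proof}
If $j$ is inactive, then $R_j\in L_{\prec j}$. By induction, $L(D)=L(D\cap Q)$ for every down-set $D$. So $L(P)/\oo^k$ is generated by the vectors $R_j$ with $j\in Q$, and these satisfy relations
$$
\vp R_j\equiv\sum_{i\in Q,\ i\prec j}Y_{ij}R_i\pmod{\oo^k}
$$
for some $Y\in\n_Q(\oo)$. Thus $L(P)/\oo^k$ is a quotient of the cokernel of $\vp-Y$. It is generated by $k$ elements, because $L(P)$ is free of rank $k$. Therefore $N_k\le S_k(Y)\le d_k(Q)$, by Lemma \ref{lemma.minors}.
\end{proof}

The next two propositions are proved in Section \ref{sect7}.

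\begin{proposition}\label{prop.lower}
For every $k$ we have $d_k(P[1-t])\lest N_k$.
\end{proposition}

\begin{proposition}\label{prop.var}
For every $k$ and every partition $\mathcal A$ of $P$ into antichains,
$$
\Var S_k\le\frac{q+1}{(q-1)^2}\sum_{A\in\mathcal A}\min(k,|A|)^2.
$$
\end{proposition}

\subsection{Final result}

\begin{theorem}\label{thm.main}
Let $P$ be a poset with $n\ge1$ elements, let $q$ be a prime power, and let $k\ge1$.

{\rm(1)} We have $N_k\le S_k$ and $\Prob(S_k-N_k\ge r)\le2q^{-r}$ for all $r\ge0$.

{\rm(2)} $N_1$ has the law of $d_1(P[1-q^{-1}])$, and in general
$$
d_k\bigl(P[1-q^{-1}]\bigr)\lest N_k\lest d_k\bigl(P[1-q^{-k}]\bigr).
$$

{\rm(3)} The mean and the variance of $S_k$ satisfy
$$
(1-q^{-1})\,d_k(P)\le\E S_k\le d_k(P),\qquad
\Var S_k\le\frac{q+1}{(q-1)^2}\min\bigl(n,\,k\,d_k(P)\bigr).
$$

{\rm(4)} The bound \eqref{eq1.B} holds. In particular, $S_k/\E S_k\to1$ in probability along any sequence of triples $(P,q,k)$ with $d_k(P)/k\to\infty$.

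{\rm(5)} For $0<\varepsilon\le1$,
$$
\Prob\Bigl(\max_k|S_k-\E S_k|\ge\varepsilon n\Bigr)\le\frac{96}{\varepsilon^3n}.
$$
\end{theorem}

\begin{proof}
Claim (1) is Proposition \ref{prop.error}. Claim (2) combines Propositions \ref{prop.one}, \ref{prop.upper} and \ref{prop.lower}.

(3) A largest union of $k$ chains of $P$ keeps on average $(1-t)d_k(P)$ elements in $P[1-t]$. Together with (1) and (2), this gives the lower bound on the mean. The upper bound is Lemma \ref{lemma.minors}(iii). For the variance, apply Proposition \ref{prop.var} to the partition into singletons and to the partition of Lemma \ref{lemma.Greene}.

(4) This follows from (3), because $q^2(q+1)/(q-1)^4\le12$ for $q\ge2$.

(5) Set $\de=\varepsilon n/2$. Split $\{0,1,\dots,n\}$ into intervals according to the value of $\lfloor\E S_k/\de\rfloor$, where $S_0:=0$. There are at most $n/\de+1\le2n/\de$ intervals. Since $S_k$ is nondecreasing in $k$, a deviation of at least $2\de$ inside an interval forces a deviation of at least $\de$ at one of its endpoints. By (3), every variance is at most $3n$. Chebyshev's inequality now gives the bound $(4n/\de)(3n/\de^2)=96/(\varepsilon^3n)$.
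\end{proof}

\subsection{Examples and remarks}

\begin{example}[Sharpness of the densities]
If $P$ is a chain, then $N_k=|Q|$ is binomial with parameters $n$ and $1-q^{-k}$. So the upper bound in (2) is an equality, and we recover Borodin's law of large numbers. If $P$ is a disjoint union of $k$ chains of size $m$, then $\la_1/m\to1-q^{-1}$ in probability as $m\to\infty$, and $S_k\le k\la_1$. So the lower bounds in (2) and (3) are asymptotically attained.
\end{example}

\begin{remark}[An exact formula]
For $X$ uniform in $\n_P(\F_q)$ and any $m\ge0$,
$$
\E\,|\ker X^m|=\sum_{B\subseteq P:\ d_1(B)\le m}(q-1)^{|B|}.
$$
Indeed, the left-hand side equals $q^n\,\Prob(N_1\le m)$, and Proposition \ref{prop.one} applies. In particular, this average is a polynomial in $q$ for every poset. For $m=1$, averages of this kind were studied by Rossmann and Voll \cite{RV}.
\end{remark}

\section{Description of the Jordan type for ad-nilpotent ideals}\label{sect5}

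\subsection{A random colouring}
Let $a(1)\le\dots\le a(n)$ be integers with $0\le a(j)<j$, and define $P$ by
$$
P_{\prec j}=\{1,\dots,a(j)\}.
$$
The resulting spaces $\n_P(\F_q)$ are the \emph{ad-nilpotent ideals} of the algebra of upper triangular matrices. We call $i$ an \emph{earlier neighbour} of $j$ if $a(j)<i<j$.

\begin{definition}
The \emph{random first-fit colouring} assigns positive integers $c(1),\dots,c(n)$ to the elements, in this order. Given the previous colours, $c(j)$ is the $r$th smallest colour not used by the earlier neighbours of $j$ with probability $(1-t)t^{r-1}$, for $r=1,2,\dots$\,.
\end{definition}

\begin{theorem}\label{thm.colour}
The colouring can be defined on the same probability space as $X$ and $C$ in such a way that $N_k=\#\{j: c(j)\le k\}$ for all $k$. Consequently, for all $k\ge1$ and $r\ge0$,
$$
\Prob\bigl(\,|\la_k-\#\{j: c(j)=k\}|\ge r\,\bigr)\le4q^{-r}.
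$$
\end{theorem}

\begin{proof}
Let $T_j^{(k)}$ be the lattice $L(\{1,\dots,j\})$ built with the first $k$ rows of $C$. By \eqref{eq3.A}, the increment $|T_j^{(k)}|-|T_{j-1}^{(k)}|$ is $0$ or $1$. Dropping the last coordinate takes the vectors and lattices of rank $k+1$ to those of rank $k$. So if the increment vanishes for $k+1$, it vanishes for $k$. Define $c(j)$ as the least $k$ for which the increment is $1$, and set $c(j)=\infty$ if there is none. Then
\begin{equation}\label{eq5.A}
|T_j^{(k)}|=\#\{i\le j: c(i)\le k\}.
\end{equation}

It remains to find the law of $c$. Fix $j$ and $k$, and write $L=L_{\prec j}=T_{a(j)}^{(k)}$ and $T=T_{j-1}^{(k)}$. For $i<j$ we have $\vp R_i\in T^{(k)}_{a(i)}\subseteq L$. Hence
$$
L\subseteq T\subseteq\vp^{-1}L.
$$
By \eqref{eq5.A}, the length $s$ of $T/L$ is the number of earlier neighbours of $j$ whose colour is at most $k$. Proposition \ref{prop.growth}(i) gives
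\begin{equation}\label{eq5.B}
\Prob(c(j)>k\mid\cF_{j-1})=\Prob(R_j\in T\mid\cF_{j-1})=t^{k-s}.
\end{equation}
In particular, $c(j)$ is almost surely finite. Comparing \eqref{eq5.B} for $k-1$ and $k$, we see that $c(j)$ almost surely differs from the colours of the earlier neighbours of $j$. Of any two earlier neighbours of $j$, one is an earlier neighbour of the other, so their colours are distinct. Thus $k-s$ is the number of free colours among $1,\dots,k$, and \eqref{eq5.B} is the rule defining the random first-fit colouring.

For the last claim, note that $\la_k-\#\{j: c(j)=k\}$ is the difference of the nonnegative numbers $S_k-N_k$ and $S_{k-1}-N_{k-1}$, and apply Proposition \ref{prop.error}.
\end{proof}

\subsection{Band patterns}
Fix $d\ge1$ and let $i\prec j$ mean $j-i>d$. Thus the first $d$ superdiagonals of $X$ vanish. For $k,m,s\ge0$, set
$$
\phi_k(s):=q^{-s}\prod_{i=0}^{s-1}(q^{k-i}-1),\qquad
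Z_m(k):=\sum_{s=0}^m\binom ms\phi_k(s),
$$
and for $k\ge1$ set
$$
\al_k:=\frac{Z_{d-1}(k-1)}{Z_d(k-1)}-\frac{Z_{d-1}(k)}{Z_d(k)}.
$$

\begin{theorem}\label{thm.band}
Fix $q$, $d$ and $k$. As $n\to\infty$, the vector $\bigl((\la_i-\al_in)/\sqrt n\,\bigr)_{i=1}^k$ converges in law to a centred Gaussian vector with nondegenerate covariance matrix.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.colour}, we may replace $\la_i$ by the number of elements of colour $i$. Merge all colours greater than $k$ into one symbol $*$. The last $d$ symbols form a finite Markov chain, started at the state $o=(*,\dots,*)$. The symbol $*$ always has positive probability. So the chain is irreducible and aperiodic on the set of states reachable from $o$.

The central limit theorem for finite Markov chains gives a Gaussian limit, with centring constants equal to the stationary frequencies $\al'_i$ of the colours. By the regenerative formula for the variance, the limit is degenerate in a direction $(u_1,\dots,u_k)$ only if
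$$
\sum_iu_i(n_i-\al'_i\ell)=0
$$
for every possible excursion from $o$. Here $\ell$ is the length of the excursion and $n_i$ is the number of occurrences of colour $i$ in it. The excursion of length $1$ gives $\sum_iu_i\al'_i=0$. The excursion consisting of colour $i$ followed by $d$ symbols $*$ then gives $u_i=0$. So the limit is nondegenerate.

To compute the frequencies, record only whether each colour is at most $k$ (letter $1$) or not (letter $0$). The last $d$ letters again form a Markov chain. By \eqref{eq5.B}, the next letter is $0$ with probability $t^{k-s}$, where $s\le k$ is the number of letters $1$ in the current word. We claim that the weights $\phi_k(s)$, which vanish for $s>k$, are stationary. The balance equations read
\begin{align*}
\phi_k(s)&=\phi_k(s)\,t^{k-s}+\phi_k(s+1)\,t^{k-s-1},\\
\phi_k(s+1)&=\phi_k(s)(1-t^{k-s})+\phi_k(s+1)(1-t^{k-s-1}).
\end{align*}
Both are equivalent to $\phi_k(s+1)=\phi_k(s)(q^{k-s}-1)/q$, which holds by definition. So the stationary frequency of the letter $0$ is $Z_{d-1}(k)/Z_d(k)$. This is valid for every $k$, and it gives $\al'_i=\al_i$.
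\end{proof}

The product form of the stationary law is the one familiar from Erlang's loss system.

\begin{example}
For every $d$ we have $\al_1=(q-1)/(q+d(q-1))$. For $d=1$, the pattern group is the commutator subgroup of the unitriangular group, and
$$
\al_k=\frac{q}{q^{k-1}+q-1}-\frac{q}{q^k+q-1}.
$$
\end{example}

\section{Grids and random permutations}\label{sect6}

In this section, $q$ is fixed and $p:=1-q^{-1}$.

\subsection{Grids}
Let $P_m=\{1,\dots,m\}^D$ with the product order, and set $h(m):=\E\,d_1(P_m[p])$. Chains in two cubes placed along the diagonal can be concatenated, so $h$ is superadditive. Since $h(m)\le Dm$, the limit
$$
\ga_D(q):=\lim_{m\to\infty}h(m)/m\le D
$$
exists. The Gansner--Saks theorem would predict the value $D$ for the limit of $\la_1/m$.

\begin{theorem}\label{thm.grid}
{\rm(1)} For fixed $D\ge2$ and $k\ge1$, we have $\la_k/m\to\ga_D(q)$ in probability as $m\to\infty$.

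{\rm(2)} We have $\ga_2(q)=2$ for $q\ge4$, and $\ga_2(q)<2$ for $q=2,3$.
\end{theorem}

\begin{proof}[Proof of {\rm(1)}]
By Theorem \ref{thm.main}, $\E S_k\le k\,\E\la_1\le k(h(m)+2)$. For a lower bound, fix $l$, set $r=\lfloor m/l\rfloor$, and consider the cubes
$$
\{1,\dots,l\}^D+l\cdot(a+b,a,\dots,a),\qquad 0\le a\le r-k,\quad 0\le b<k.
$$
They are pairwise disjoint and lie in $P_m$. For fixed $b$, their chains can be concatenated. Hence
$$
\E S_k\ge\E\,d_k(P_m[p])\ge k(r-k+1)\,h(l).
$$
Letting $m\to\infty$ and then $l\to\infty$, we get $\E S_k/m\to k\ga_D(q)$. Since $\Var S_k=O(m)$, the same limit holds for $S_k/m$ in probability. It remains to use $\la_k=S_k-S_{k-1}$.
\end{proof}

Claim (2) is a statement about oriented site percolation, and it follows by standard arguments (cf. Durrett \cite{Du}), which we include. Declare each site of $\Z^2$ \emph{open} with probability $p$, independently. An \emph{oriented path} increases one coordinate by $1$ at each step. The \emph{level} of a site $(x,y)$ is $x+y$, and its \emph{position} is $x$. Let $\theta_l$ be the probability that some oriented path of $l$ open sites starts at the origin.

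\begin{lemma}\label{lemma.perc}
If $p\ge3/4$, then $\inf_l\theta_l>0$. If $p\le2/3$, then $\theta_l$ decays exponentially.
\end{lemma}

\begin{proof}
Balister, Bollob\'as and Stacey \cite{BBS} proved that the critical probability of oriented site percolation on $\Z^2$ is at most $0.7491$. This gives the first claim.

For the second we may assume $p=2/3$. Consider the oriented paths which start at level $0$ in a position $x\le0$ and whose later sites are all open. Let $\rho_u$ be the largest position they reach at level $u$.

At level $1$ they reach exactly the open sites with $x\le1$. So $\rho_1=1-G_1$, where $G_1$ is geometric with mean $(1-p)/p=1/2$. Let $G_2$ be the number of consecutive closed sites at level $2$, counted leftwards from position $\rho_1+1$. It has the same law as $G_1$, and $\rho_2\le\rho_1+1-G_2$. This inequality is strict if $G_2=2$ and the positions $\rho_1-1$ and $\rho_1-2$ are closed at level $1$. That event has positive probability, so $\E\rho_2<1$.

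If we restart from a full half-line after every two steps, we see that $\rho_{2u}$ is stochastically dominated by a sum of $u$ independent copies of $\rho_2$. Since $\rho_2\le2$, Chernoff's bound gives $\Prob(\rho_{2u}\ge u)\le e^{-cu}$ for some $c>0$. A path with $2u$ steps from the origin ends at a site with $x\ge u$ or $y\ge u$. By symmetry, $\theta_{2u+1}\le2e^{-cu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.grid}{\rm(2)}]
Let $q\ge4$ and $\theta:=\inf_l\theta_l>0$. For each $m$ there is a vector $(a,b)$ with $a+b=m-1$ such that an open path with displacement $(a,b)$ starts at a given site with probability at least $\theta/m$. By symmetry, the same is true of $(b,a)$. Start a path of the first kind at $(1,1)$ and a path of the second kind at $(a+2,b+2)$. We obtain
$$
\Prob\bigl(d_1(P_{m+1}[p])\ge2m\bigr)\ge\theta^2/m^2.
$$
Changing the sites of one level changes $d_1$ by at most $1$, and there are $2m+1$ levels. The bounded differences inequality \cite{McD} therefore forces $h(m+1)\ge2m-O(\sqrt{m\log m})$. So $\ga_2(q)=2$.

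Now let $q\le3$. Choose $l$ with $4(l+1)^2\theta_l<1$, and set $J=\lfloor(2m-1)/l\rfloor$. Every chain of $P_m$ lies on an oriented path from $(1,1)$ to $(m,m)$. Cut the first $Jl$ sites of such a path into $J$ segments of $l$ sites. Their starting points can be chosen in at most $(l+1)^J$ ways. If the path has fewer than $J/2$ closed sites, then at least $J/2$ segments are entirely open. Different segments occupy different levels, so the probability that such a path exists is at most
$$
2^J(l+1)^J\theta_l^{J/2},
$$
which tends to $0$ as $m\to\infty$. Hence $\ga_2(q)\le2-1/l$.
\end{proof}

\begin{example}[An explicit constant]
Order $\{1,\dots,m\}^2$ by strict inequality in both coordinates. Sepp\"al\"ainen \cite{Se} proved that in this case $d_1(P[p])/m\to2\sqrt p/(1+\sqrt p)$ almost surely. The proof of Theorem \ref{thm.grid}(1) applies without change. So, for each fixed $k$,
$$
\frac{\la_k}m\to\frac{2\sqrt{q-1}}{\sqrt q+\sqrt{q-1}}\qquad\text{in probability.}
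$$
\end{example}

\subsection{Random permutations}
Let $w$ be a uniformly random permutation of $\{1,\dots,n\}$. Declare $i\prec j$ if $i<j$ and $w(i)<w(j)$, and then choose $X$ at random in $\n_P$. Over $\F_q$, this $X$ is a random nilpotent matrix preserving two complete flags whose relative position is uniformly random.

\begin{theorem}\label{thm.perm}
As $n\to\infty$, the variable $(\la_1-2\sqrt{pn})/(pn)^{1/6}$ converges in law to the GUE Tracy--Widom distribution. For each fixed $k$, the variables $(\la_k-2\sqrt{pn})/n^{1/6}$ are tight.
\end{theorem}

\begin{proof}
Given its size $\nu$, the poset $P[p]$ is the poset of a uniform permutation of $\nu$ letters. Since $\nu$ is binomial, $\sqrt\nu-\sqrt{pn}$ is tight.

Baik, Deift and Johansson \cite{BDJ} proved that the longest increasing subsequence of such a permutation, centred by $2\sqrt\nu$ and divided by $\nu^{1/6}$, converges to the GUE Tracy--Widom law. By Theorem \ref{thm.main}(1) and (2), this gives the first claim.

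Next, $d_k(P[p])$ is the sum of the first $k$ rows of the Robinson--Schensted shape. These rows have a joint limit law under the same scaling \cite{BOO}. So $(d_k(P[p])-2k\sqrt{pn})/n^{1/6}$ is tight. Since $d_k(P[p])\lest S_k\le k\la_1$, the same is true of $(S_k-2k\sqrt{pn})/n^{1/6}$. The second claim follows by taking differences.
\end{proof}

For this ensemble, the law of $\la$ can also be expressed through $q$-Whittaker functions by the results of \cite{KT}. Our proof does not use this.

\section{Proof of Propositions \ref{prop.lower} and \ref{prop.var}}\label{sect7}

\subsection{Proof of Proposition \ref{prop.lower}}
We pass from percolation to the lattice process one element at a time, in the manner of Lindeberg's replacement method.

Let $\om_1,\dots,\om_n$ be independent Bernoulli variables with mean $1-t$, independent of $X$ and $C$. For $0\le j\le n$ and a possibly empty chain $\Ga\subseteq\{j+1,\dots,n\}$, set
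$$
D_j(\Ga):=\{i\le j:\ i\prec g\ \text{for all }g\in\Ga\}.
$$
A \emph{$j$-configuration} is a collection of pairs $(\Ga_a,v_a)$, $a=1,\dots,k$, such that

\smallskip
$\bullet$ $\Ga_1,\dots,\Ga_k$ are pairwise disjoint, possibly empty, chains in $\{i>j:\om_i=1\}$;

$\bullet$ $v_a\in L(D_j(\Ga_a))$ for each $a$.
\smallskip

\noindent Its \emph{value} is
$$
|\Ga_1|+\dots+|\Ga_k|+\pol\det(v_1,\dots,v_k).
$$
Let $\Psi_j$ be the largest value of a $j$-configuration.

For $j=0$ all the lattices equal $\oo^k$, so $\Psi_0=d_k(\{i:\om_i=1\})$. This has the law of $d_k(P[1-t])$. For $j=n$ all the chains are empty, so $\Psi_n=N_k$ by \eqref{eq3.B} and Proposition \ref{prop.growth}(ii). It therefore suffices to show that $\Psi_{j-1}\lest\Psi_j$ for each $j$.

We condition on $\cF_{j-1}$ and on $\om_{j+1},\dots,\om_n$. Let $\Psi'$ and $\Psi''$ be the values that $\Psi_{j-1}$ takes when $\om_j=0$ and $\om_j=1$, respectively. Both are now constants, and we make two observations about them.

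\smallskip
$\bullet$ A $(j-1)$-configuration which does not use $j$ is also a $j$-configuration. Hence $\Psi_j\ge\Psi'$ always.

$\bullet$ Deleting $j$ from a chain $\Ga$ can only enlarge $D_{j-1}(\Ga)$. Hence $\Psi'\le\Psi''\le\Psi'+1$.
\smallskip

If $\Psi''=\Psi'$, then $\Psi_j\ge\Psi_{j-1}$ and we are done. So suppose $\Psi''=\Psi'+1$. Then $\Psi_{j-1}$ equals $\Psi'+1$ with probability $1-t$ and $\Psi'$ otherwise. We have to show that $\Psi_j\ge\Psi'+1$ with probability at least $1-t$.

Fix a configuration of value $\Psi''$. It must use $j$; say $j\in\Ga_1$. The other elements of $\Ga_1$ have larger labels, so $j$ is its least element. By transitivity, $D_{j-1}(\Ga_1)=P_{\prec j}$, and so $v_1\in L_{\prec j}$.

Consider the linear form $f(v):=\det(v,v_2,\dots,v_k)$. It maps $L_{\prec j}$ onto a fractional ideal which contains the nonzero element $f(v_1)$. By Proposition \ref{prop.growth}(i), $f(\vp R_j)$ is a Haar element of this ideal, so it generates the ideal with probability $1-t$. On this event,
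$$
\pol f(R_j)\ge\pol f(v_1)+1.
$$
Now replace the pair $(\Ga_1,v_1)$ by $(\Ga_1\setminus\{j\},R_j)$. The result is a $j$-configuration, because $j\in D_j(\Ga_1\setminus\{j\})$. The total size of the chains has dropped by $1$, and the pole order of the determinant has grown by at least $1$. So $\Psi_j\ge\Psi''$ on this event, as required. \qed

\subsection{A lemma on polynomials}
The following is a version of the Schwartz--Zippel lemma for valuations.

\begin{lemma}\label{lemma.SZ}
Let $f$ be a nonzero polynomial over $K$, of degree at most $1$ in each variable and of total degree at most $r$. Let $\de$ be the largest pole order of its coefficients. If $x$ is a vector of independent Haar elements of $\oo$, then $\pol f(x)\le\de$ and
$$
\E\bigl(\de-\pol f(x)\bigr)^2\le\frac{q+1}{(q-1)^2}\,r^2.
$$
\end{lemma}

\begin{proof}
The first claim is the ultrametric inequality.

Among the monomials whose coefficient has pole order $\de$, choose one that is maximal under divisibility. After renumbering the variables, it is $x_1\cdots x_s$ with $s\le r$. Fix the values of all other variables, and call the resulting polynomial $g(x_1,\dots,x_s)$. By maximality, the coefficient of $x_1\cdots x_s$ in $g$ still has pole order $\de$.

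For $0\le i\le s$, let $g_i(x_1,\dots,x_i)$ be the coefficient of $x_{i+1}\cdots x_s$ in $g$, viewed as a polynomial in $x_{i+1},\dots,x_s$. Then $\pol g_0=\de$, $g_s=g$, and
$$
g_i=x_i\,g_{i-1}+b_i,
$$
where $b_i$ depends only on $x_1,\dots,x_{i-1}$. By \eqref{eq2.A}, all the $g_i$ are almost surely nonzero. Moreover, given $x_1,\dots,x_{i-1}$, the difference $\pol g_{i-1}-\pol g_i$ is stochastically dominated by a variable $G$ with $\Prob(G\ge u)=t^u$, $u=0,1,2,\dots$\,.

So the nonnegative variable $\de-\pol f(x)$ is stochastically dominated by a sum of $s$ independent copies of $G$. Its second moment is at most $s^2\,\E G^2$, and $\E G^2=(q+1)/(q-1)^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.var}}
We may assume $k\le n$, since otherwise $S_k$ is constant. For $A\in\mathcal A$, let $\xi_A$ be the collection of entries $X_{ij}$ with $j\in A$. These collections are independent, and together they determine $X$. The Efron--Stein inequality \cite{ES} (see \cite[Theorem 3.1]{BLM}) gives
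\begin{equation}\label{eq7.A}
\Var S_k\le\sum_{A\in\mathcal A}\E\,\Var\bigl(S_k\mid\xi_B,\ B\ne A\bigr).
\end{equation}

Fix $A$, and fix $\xi_B$ for all $B\ne A$. Each $k\times k$ minor of $(\vp-X)^{-1}$ becomes a polynomial in $\xi_A$ with coefficients in $K$. Consider its expansion from Lemma \ref{lemma.minors}(ii). A family of disjoint chains uses at most one entry from each column of $X$, and each chain meets the antichain $A$ at most once. So the polynomial has degree at most $1$ in each variable and total degree at most $\min(k,|A|)$.

Let $\de$ be the largest pole order of a coefficient of any of these polynomials, and let $f$ be a polynomial for which it is attained. By Lemma \ref{lemma.minors}(i),
$$
\pol f(\xi_A)\le S_k\le\de.
$$
Thus the conditional variance of $S_k$ is at most $\E(\de-\pol f(\xi_A))^2$. By Lemma \ref{lemma.SZ}, this does not exceed $\frac{q+1}{(q-1)^2}\min(k,|A|)^2$. Substituting into \eqref{eq7.A} completes the proof. \qed

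\end{document}
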